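\documentclass[10pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\gs}{\mathfrak{g}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\AH}{AH}
\numberwithin{equation}{section}

\title{Irreducible polynomials with prescribed leading coefficients:\\ periodicity and exact formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix a finite field $\FF_q$ and $t_1,\ldots,t_\ell\in\FF_q$. We prove that the suitably normalized number of monic irreducible polynomials $T^n+t_1T^{n-1}+\cdots+t_\ell T^{n-\ell}+\cdots$ is periodic in $n$ only if $\ell\le2$, or $\ell=3$ and the characteristic is $2$ or $5$. Gorodetsky proved periodicity in these cases, and proved the converse when all $t_i$ vanish. For $\ell=3$ in characteristic $2$ we also evaluate the count for every degree and every choice of coefficients, and we determine its least period, which is $12$ or $24$.
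\end{abstract}

\section{Introduction}
Let $q=p^r$ be a prime power and let $\MM_q$ be the set of monic polynomials in $\FF_q[T]$. The $j$-th next-to-leading coefficient of $T^n+a_1T^{n-1}+\cdots+a_n$ is $a_j$, where we put $a_j=0$ for $j>n$. The von Mangoldt function $\Lambda_q$ equals $\deg P$ on the positive powers of a monic irreducible $P$, and vanishes elsewhere. We write $\psi_q(n,t_1,\ldots,t_\ell)$ for the sum of $\Lambda_q$ over the monic polynomials of degree $n$ whose first $\ell$ next-to-leading coefficients are $t_1,\ldots,t_\ell$. M\"obius inversion recovers from $\psi_q$ the number of irreducible polynomials with these coefficients \cite[App.~A]{Gor}. By Weil's Riemann Hypothesis,
\[
f_q(n,t_1,\ldots,t_\ell)=\frac{\psi_q(n,t_1,\ldots,t_\ell)-q^{n-\ell}}{q^{n/2}}
\]
is a bounded function of $n\ge1$.

Exact formulas go back to Carlitz \cite{Car} for $\ell=1$ and to Kuz'min \cite{Kuz91} for $\ell=2$. For $\ell=3$, Kuz'min \cite{Kuz94} treated $n=4$, while Yucas and Mullen \cite{YM} and Fitzgerald and Yucas \cite{FY} treated $q=2$. Ahmadi \emph{et al.} \cite{AGGMY} computed $f_{2^r}(n,0,0,0)$ and conjectured that $f_{2^r}(n,t_1,t_2,t_3)$ always has period $24$. Gorodetsky \cite[Thms.~1.1--1.2]{Gor} proved this conjecture, together with an analogue with period $60$ in characteristic $5$.

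Two questions remain after \cite{Gor}. The first is whether periodicity occurs in any other situation with $\ell\ge3$. The partial converse in \cite[Thm.~1.3]{Gor} rules this out when $t_1=\cdots=t_\ell=0$. Granger \cite{Gra} ruled it out for $q=2$ and $\ell=4,5$ by computing zeta functions; see Gao, Kuttner and Wang \cite{GKW} for further computations over individual fields. The second question is to find the values of $f_{2^r}(n,t_1,t_2,t_3)$, the cases $(n,24)\in\{6,8,12\}$ being left open in \cite{Gor}. We answer both questions.

\subsection{Results}
\begin{thm}\label{main}
Let $q=p^r$, $\ell\ge1$ and $t_1,\ldots,t_\ell\in\FF_q$ be arbitrary. Then $f_q(n,t_1,\ldots,t_\ell)$ is periodic in $n$ if and only if
\[
\ell\le2,\qquad\text{or}\qquad \ell=3\text{ and }p\in\{2,5\}.
\]
In every other case its values are dense in some interval of positive length.
\end{thm}

The `if' part is \cite[Thms.~1.1--1.2, \S3.2]{Gor}; our contribution is the rest. For the second result let $\omega_k=e^{2\pi i/k}$ and $\chi_q(a)=\omega_p^{\Tr_{\FF_q/\FF_p}(a)}$, and put
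\[
K(a)=\sum_{x\in\FF_q^\times}\chi_q(x+a/x),\qquad C(a)=\sum_{x\in\FF_q}\chi_q(ax^3).
\]
Rescaling $T$ shows that $\psi_q(n,t_1,t_2,t_3)=\psi_q(n,1,t_2/t_1^2,t_3/t_1^3)$ for $t_1\neq0$, so we may assume $t_1\in\{0,1\}$.

\begin{thm}\label{formulas}
Let $q=2^r$, $\epsilon=(-1)^r$ and $t=(t_1,t_2,t_3)\in\FF_q^3$.
\begin{enumerate}
\item Given $n\ge1$, choose $\lambda>0$ coprime to $6$ with $\lambda n\equiv(n,24)\bmod24$. Let $t'=t$ if $\lambda\equiv1\bmod4$, and $t'=(t_1,t_2+t_1^2,t_3+t_1^3)$ otherwise. Then
\[
f_q(n,t)=\Big(\frac2\lambda\Big)^{rn}f_q((n,24),t').
\]
\item If $t_1=0$, put $\Lambda=\Lambda_q(T^3+t_2T+t_3)$ and $\delta=1_{t_2=t_3=0}$. Put $\varsigma=\chi_q(t_2^3/t_3^2)$ if $t_3\ne0$, and $\varsigma=0$ if $t_3=0$. Then
\begin{align*}
\psi_q(4,t)&=q-\epsilon q\varsigma,\\
\psi_q(6,t)&=q^3+q(\epsilon+C(t_3))-(1+\epsilon)q^2\,1_{t_3=0},\\
\psi_q(8,t)&=q^5+q^3\big(\epsilon(1-\Lambda)+1_{t_2=0}-q\delta\big),\\
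\psi_q(12,t)&=q^9+\epsilon q^4-q^5(\epsilon\varsigma+1-\Lambda+\epsilon q\delta),\\
\psi_q(24,t)&=q^{21}-q^{10}(2q^2\delta-q\,1_{t_2=0}-1).
\end{align*}
\item If $t_1=1$, put $\Delta=t_2^2+t_3$ and $\kappa=1+K(\Delta)-q\,1_{\Delta=0}$. Then
\begin{gather*}
\psi_q(4,t)=q+\epsilon\kappa,\qquad \psi_q(8,t)=q^5,\qquad \psi_q(12,t)=q^9+\epsilon q^4\kappa,\qquad\psi_q(24,t)=q^{21},\\
\psi_q(6,t)=q^3+\epsilon q\Big(1+\chi_q(t_3)K\big(t_3(1+t_3)^3\big)\Big)-\epsilon q^2\big(1_{t_3=0}+\chi_q(t_2)1_{t_3=1}\big).
\end{gather*}
\end{enumerate}
\end{thm}

For $n\le3$ the sum $\psi_q(n,t)$ has at most one term, so the theorem covers all degrees. The new cases are $n=6,8,12$. The cases $n=4$ and $n=24$ are from \cite{Kuz94} and \cite{Gor}. Part 1 is the symmetry in \cite[Thm.~1.1]{Gor}, with a Jacobi symbol inserted. This sign is needed when $rn$ is odd: for example, $f_2(5,0,0,0)=-f_2(1,0,0,0)\ne0$.

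\begin{cor}\label{period}
In the notation of Theorem \ref{formulas}, with $t_1\in\{0,1\}$, the least period of $f_q(n,t)$ is $12$ or $24$. It is $12$ precisely when $r$ is even and one of the following holds.
\begin{enumerate}
\item $t_1=t_2=0$ and $t_3$ is not a cube.
\item $t_1=0$ and $\varsigma=-1$.
\item $t_1=1$, $\kappa=0$, and either $t_3\notin\FF_2$ or $\chi_q(t_2)=1$.
\end{enumerate}
\end{cor}

We do not give formulas of this kind in characteristic $5$.

\subsection{Methods}
As in \cite{Gor}, we express $f_q$ through the inverse roots $\gamma$ of Dirichlet $L$-functions. When all $t_i$ vanish, the roots enter with coefficients of one sign, so a single $\gamma$ for which $\gamma/\sqrt q$ is not a root of unity destroys periodicity. In general the coefficients are sums of roots of unity, and different characters often share inverse roots. The difficulty is to exclude cancellation.

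We do not try to locate a root that survives. Instead we show that periodicity forces an identity between the counts in degree $1$ and in a prime degree $m$ (Proposition \ref{key}). If $\ell<m<2\ell-1$ and $m\neq p$, this identity contradicts the integrality of $\psi_q$. Such an $m$ exists for all pairs $(\ell,p)$ with $\ell\ge4$ except four. For these four, and for $\ell=3$, we also use $p$-adic information on the inverse roots.

\section{Short interval characters}
\subsection{Characters and $L$-functions}
The facts in this subsection can be found in \cite{Hay} and \cite[\S2]{Gor}. Two elements of $\MM_q$ are congruent modulo $R_\ell$ if their first $\ell$ next-to-leading coefficients agree. The classes, written $A=(t_1,\ldots,t_\ell)$, form an abelian group $\MM_q/R_\ell$ of order $q^\ell$, with character group $G(R_\ell)$. The \emph{level} of $\chi$ is the least $d$ with $\chi\in G(R_d)$. If $d\ge1$ then
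\[
L(u,\chi)=\sum_{F\in\MM_q}\chi(F)u^{\deg F}=\prod_{i=1}^{d-1}(1-\gamma_i(\chi)u),\qquad|\gamma_i(\chi)|=\sqrt q .
\]
For brevity we call the $\gamma_i(\chi)$ the \emph{roots of $\chi$}. We put $\alpha(\chi)=\sum_{a\in\FF_q}\chi(T+a)=-\sum_i\gamma_i(\chi)$. For $n\ge1$,
\begin{equation}\label{explicit}
E_\ell(n,A):=q^n-q^\ell\psi_q(n,A)=\sum_{\chi_0\ne\chi\in G(R_\ell)}\overline\chi(A)\sum_i\gamma_i(\chi)^n,
\end{equation}
where $\chi_0$ is the trivial character. For $k<\ell$ we write $E_k(n,A)$ for the same quantity attached to the class of $A$ modulo $R_k$.

Suppose that $p>\ell$. The power sums $s_1,\ldots,s_\ell$ of the zeros of a polynomial give an isomorphism $\MM_q/R_\ell\cong\FF_q^\ell$. The characters are therefore $\chi_h(A)=\chi_q(\sum_k a_ks_k(A))$, where $h=\sum_{k=1}^\ell a_kx^k\in\FF_q[x]$. The level of $\chi_h$ is $\deg h$, and for $h\neq0$
\begin{equation}\label{expsum}
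-\sum_i\gamma_i(\chi_h)^n=\sum_{x\in\FF_{q^n}}\chi_{q^n}(h(x)).
\end{equation}
The \emph{translates} of $h$ are $h_c(x)=h(x+c)-h(c)$ with $c\in\FF_q$. By \eqref{expsum}, the roots of $\chi_{h_c}$ are those of $\chi_h$ multiplied by $\chi_q(-h(c))$. Hence
\begin{equation}\label{translate}
\overline{\chi_{h_c}}(A)\gamma_i(\chi_{h_c})=\gamma_i(\chi_h)\,\chi_q\Big(-\sum_ka_kP_k(c)\Big),\qquad P_k(c)=c^k+\sum_{j=1}^k\binom kjs_j(A)c^{k-j}.
\end{equation}

\subsection{Supersingular roots and slopes}
A root $\gamma$ is \emph{supersingular} if $\gamma/\sqrt q$ is a root of unity. Fix an embedding $\overline\QQ\subset\overline\QQ_p$. The \emph{slope} of $\gamma$ is $\ord_q\gamma$, where $\ord_qq=1$. Supersingular roots have slope $1/2$. We use three facts.
\begin{itemize}
\item[(F1)] All roots of level $2$ are supersingular, and so are all roots of level $3$ if $p\in\{2,5\}$ \cite[Prop.~3.2, Lems.~3.5, 4.2]{Gor}.
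\item[(F2)] For a character of level $d<p$ all slopes are at least $1/d$. If $p\equiv1\bmod d$, they are $1/d,2/d,\ldots,(d-1)/d$ \cite{Spe,Zhu}.
\item[(F3)] The two slopes of a character of level $3$ add up to $1$. Indeed, $\gamma_1\gamma_2$ has absolute value $q$ and lies in a field $\QQ(\omega_{p^k})$, which has only one prime above $p$.
\end{itemize}

\section{A relation between degrees $1$ and $m$}
\subsection{Periodic classes}
Let $c_\gamma(A)$ be the sum of $\overline\chi(A)$ over all pairs $(\chi,i)$ in \eqref{explicit} with $\gamma_i(\chi)=\gamma$. Thus
\[
f_q(n,A)=-q^{-\ell}\sum_\gamma c_\gamma(A)(\gamma/\sqrt q)^n .
\]
We call $A$ \emph{periodic} if $c_\gamma(A)=0$ for every $\gamma$ that is not supersingular.

\begin{lem}\label{criterion}
If $A$ is periodic, then so is $A^\lambda$ for $p\nmid\lambda$. If $A$ is not periodic, then the values $f_q(n,A)$ are dense in an interval of positive length.
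\end{lem}
\begin{proof}
The number $c_\gamma(A^\lambda)$ is a Galois conjugate of $c_\gamma(A)$, which proves the first claim.

Put $\theta_\gamma=\gamma/\sqrt q$. If the linear recurrence sequence $f_q(n,A)$ takes finitely many values, then it eventually has some period $N$. So $\sum_\gamma c_\gamma(A)(\theta_\gamma^N-1)\theta_\gamma^n=0$ for large $n$, and a Vandermonde determinant shows that $A$ is periodic.

The closure of $\{(\theta_\gamma^n)_\gamma:n\ge1\}$ is a closed subgroup of a torus, so it has finitely many components. The closure of the set of values of $f_q(\cdot,A)$ is a continuous image of this group in $\mathbb R$. If it is infinite, it therefore contains an interval of positive length.
\end{proof}

The next lemma is a variant of \cite[Lem.~3.1]{Gor}, which is credited there to Bary-Soroker, and of a theorem of McGuire and Y{\i}lmaz \cite[Thm.~1]{MY}.

\begin{lem}\label{galois}
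Let $\Omega$ be a finite multiset of numbers $\sqrt q\,\zeta$ with $\zeta^N=1$, stable under $\mathrm{Gal}(\overline\QQ/\QQ)$. If $\lambda>0$ is coprime to $2pN$, then
\[
\sum_{z\in\Omega}z^\lambda=\Big(\frac q\lambda\Big)q^{(\lambda-1)/2}\sum_{z\in\Omega}z .
\]
\end{lem}
\begin{proof}
The automorphism $\omega_{4pN}\mapsto\omega_{4pN}^\lambda$ sends $\sqrt q$ to $(\frac q\lambda)\sqrt q$, and hence sends $z\in\Omega$ to $(\frac q\lambda)q^{-(\lambda-1)/2}z^\lambda$. It fixes the sum of the elements of $\Omega$.
\end{proof}

\subsection{The relation}
For an odd prime $m\ne p$, let $\XX_m$ be the set of $\chi\in G(R_\ell)$ having a supersingular root $\gamma$ such that $m$ divides the order of $\gamma/\sqrt q$. This set is Galois stable, so
\[
\Sigma_m(A)=\sum_{\chi\in\XX_m}\overline\chi(A)\alpha(\chi)
\]
is a rational integer.

\begin{proposition}\label{key}
\begin{enumerate}
\item Every $\chi\in\XX_m$ has at least $m-1$ supersingular roots, so its level is at least $m$. If the level is $m$, then the roots are $\alpha(\chi)\omega_m^j$ for $1\le j<m$, and $\alpha(\chi)/\sqrt q$ is a root of unity of order prime to $m$.
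\item Suppose that all members of $\XX_m$, if any, have level $m$, and that $A$ is periodic. Then
\begin{equation}\label{identity}
m\Sigma_m(A)=\Big(\frac qm\Big)q^{-(m-1)/2}E_\ell(m,A^m)-E_\ell(1,A).
\end{equation}
Consequently
\begin{align}
m\Sigma_m(A)&\equiv-q\bmod q^2&&\text{if }m\le2\ell-3,\label{cong}\\
m|\Sigma_m(A)|&\ge q^{(m+1)/2}-q&&\text{if }m\le\ell.\label{large}
\end{align}
\end{enumerate}
\end{proposition}
\begin{proof}
Write the given root as $\sqrt q\,\xi\zeta$, where $\xi$ has order prime to $m$ and $\zeta$ has order $m^k>1$. Consider the automorphisms of $\overline\QQ$ that fix all roots of unity of order prime to $m$. They fix $\sqrt q\,\xi$ and $L(u,\chi)$, and they permute the primitive $m^k$-th roots of unity transitively. This gives $m^{k-1}(m-1)$ supersingular roots. If the level is $m$, then $k=1$, there are no other roots, and $\alpha(\chi)=\sqrt q\,\xi$.

For the second part, let $\Omega$ consist of the numbers $\overline\chi(A)\gamma_i(\chi)$ with $\chi\notin\XX_m$ and $\gamma_i(\chi)$ supersingular. Let $\Omega'$ consist of the numbers $\overline\chi(A)\alpha(\chi)$ with $\chi\in\XX_m$. Both $A$ and $A^m$ are periodic, so
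\[
E_\ell(1,A)=\sum_{z\in\Omega}z-\sum_{z\in\Omega'}z,\qquad E_\ell(m,A^m)=\sum_{z\in\Omega}z^m+(m-1)\sum_{z\in\Omega'}z^m .
\]
Lemma \ref{galois} applies to $\Omega$ and to $\Omega'$ with $\lambda=m$, and gives \eqref{identity}.

Since $\psi_q$ takes integer values, $E_\ell(1,A)\equiv q\bmod q^\ell$ and $q^{\min(m,\ell)}$ divides $E_\ell(m,A^m)$. This proves \eqref{cong}.

Now let $m\le\ell$, so that a class contains at most one polynomial of degree $m$. If $A$ contains no linear polynomial, then $A^m$ contains no $m$-th power of one. Hence $\psi_q(m,A^m)\in\{0,m\}$, so $|E_\ell(m,A^m)|\ge q^m$, while $E_\ell(1,A)=q$. If $A$ does contain a linear polynomial, then $E_\ell(1,A)=q-q^\ell$ and $E_\ell(m,A^m)=q^m-q^\ell$. In both cases \eqref{large} follows from the triangle inequality.
\end{proof}

\section{Supersingular characters of small level}
\subsection{A test for small slopes}
We use the $p$-adic expansion of exponential sums that goes back to Dwork. The idea of isolating the cycles of least weight in it is used in the work of Blache \cite{Bla}.

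Let $\AH(X)=\exp(\sum_{j\ge0}X^{p^j}/p^j)\in\ZZ_p[[X]]$, and let $\hat y$ denote the Teichm\"uller lift of $y\in\FF_{p^N}$. Taking logarithms shows that $\AH(X)^{\Tr\hat y}=\prod_{j<N}\AH(X\hat y^{p^j})$. Choose the uniformizer $\pi$ of $\QQ_p(\omega_p)$ with $\AH(\pi)=\omega_p$, and normalize the valuation by $v(\pi)=1$. To $\chi_h$, where $h=\sum a_kx^k$ has degree $d<p$, we attach
\[
F(X)=\prod_k\AH(\pi\hat a_kX^k)=\sum_kF_kX^k,
\]
with $F_k=0$ for $k<0$. As $v(p)=p-1$, we have
\begin{equation}\label{coeff}
v(F_k)\ge\lceil k/d\rceil,\qquad F(X)\equiv\sum_{j<p-1}\frac{\pi^jh(X)^j}{j!}\bmod\pi^{p-1}.
\end{equation}
Let $\sigma$ be the Frobenius automorphism fixing $\pi$, and let $N=rn$. Then \eqref{expsum} becomes
\begin{equation}\label{walks}
-\sum_i\gamma_i^n=\sum_{x\in\FF_{p^N}}\prod_{j=0}^{N-1}F^{\sigma^j}(\hat x^{p^j})=p^N+(p^N-1)\sum_{i\colon\ZZ/N\to\ZZ_{>0}}\ \prod_{j=0}^{N-1}F_{pi_{j+1}-i_j}^{\sigma^j}.
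\end{equation}
The last step holds because, for $k_j\ge0$, the number $\sum k_jp^j$ is a positive multiple of $p^N-1$ exactly when $k_j=pi_{j+1}-i_j$ for a (unique) such map $i$.

We regard the last sum as running over closed walks on $\ZZ_{>0}$, where the edge $(i,k)$ carries $F_{pi-k}$. Suppose that $\rho<v(p)/2$ and $\phi\colon\ZZ_{>0}\to\mathbb R$ satisfy
\[
W(i,k):=v(F_{pi-k})+\phi(k)-\phi(i)\ge\rho\qquad\text{for all }i,k\ge1 .
\]
Call an edge \emph{critical} if it lies on a closed walk all of whose edges have $W=\rho$. Let $H$ be the matrix, indexed by the vertices of critical edges, whose $(i,k)$ entry is the residue of $F_{pi-k}\pi^{-v(F_{pi-k})}$ if $(i,k)$ is critical and is $0$ otherwise.

\begin{lem}\label{test}
Let $p$ be odd, and suppose that all slopes of the character are $1/2$.
\begin{enumerate}
\item If $H$ has fewer than $p$ rows, then $B=H^{\sigma^{r-1}}\cdots H^\sigma H$ is nilpotent.
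\item If all critical edges are among $(1,1)$, $(1,2)$, $(2,1)$, then there are none.
\end{enumerate}
\end{lem}
\begin{proof}
In \eqref{walks}, a walk made of critical edges has valuation $\rho N$, and every other walk has larger valuation. Both $p^N$ and the left side have valuation greater than $\rho N$. Hence $\tr B^n=0$ for all $n$, and Newton's identities give the first part. In the second part, a non-empty $H$ would be invertible.
\end{proof}

\subsection{Levels $3$, $5$ and $7$}
For $p\ge7$ the next lemma is essentially known from Sperber's work on cubic sums \cite{Spe}; see also \cite[Lem.~5.3]{Gor}.

\begin{lem}\label{cubic}
Let $p\notin\{2,5\}$. If a character of level $3$ has a supersingular root, then $p\equiv2\bmod3$ and the character comes from a translate of some $ax^3$. For $p\equiv2\bmod3$, both roots of each such character are supersingular.
\end{lem}
\begin{proof}
By (F3), a supersingular root forces both slopes to be $1/2$. By (F2) this excludes $p\equiv1\bmod3$.

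Let $p\equiv2\bmod3$. After a translation $h=ax^3+bx$; suppose that $b\ne0$. Take $\rho=(p+1)/3<(p-1)/2$, $\phi(1)=0$, and $\phi(k)=(k+1)/3$ for $k\ge2$. By \eqref{coeff} we have $W(1,1)=\rho$ and $W(1,k)\ge\rho$, while $W(i,k)\ge(2p-4)/3>\rho$ for $i\ge2$. So $(1,1)$ is the only critical edge, contrary to Lemma \ref{test}.

Conversely, the roots of $\chi_{x^3}$ are supersingular over $\FF_p$ by \cite[Lem.~5.3]{Gor}, and hence over $\FF_q$. Every $a\in\FF_q^\times$ is a cube in $\FF_{q^3}$, so by \eqref{expsum} the cubes of the roots of $\chi_{ax^3}$ do not depend on $a$.

Finally let $p=3$. Send a polynomial with zeros $x_j$ to $(\sum\hat x_j\bmod9,\ \sum x_j^2)$. If $e_i$ are the elementary symmetric functions of the $\hat x_j$, then $(\sum\hat x_j)^\sigma=e_1^3-3e_1e_2+3e_3$. This shows that our map is well defined and injective on $\MM_q/R_3$. Counting elements, it is an isomorphism onto $W_2(\FF_q)\times\FF_q$. A character of level $3$ thus has the form $\omega_9^{\Tr(\hat a\sum\hat x_j)}\chi_q(\sum(bx_j+cx_j^2))$ with $a\ne0$. So \eqref{walks} and Lemma \ref{test} hold with
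\[
F(X)=\AH(\pi\hat aX)\AH(\pi'\hat bX)\AH(\pi'\hat cX^2),
\]
where now $\AH(\pi)=\omega_9$, $\AH(\pi')=\omega_3$, $v(\pi)=1$, $v(\pi')=3$ and $v(3)=6$. Here $v(F_k)\ge k$ and $v(F_2)=2$. With $\rho=2$ and $\phi(k)=k$ we get $W(i,k)\ge2i$ and $W(1,1)=2$. Again $(1,1)$ is the only critical edge, a contradiction.
\end{proof}

\begin{lem}\label{quintic}
Let $p=7$. If $\deg h=5$ and all roots of $\chi_h$ are supersingular, then $h$ is a translate of some $ax^5+bx^2$.
\end{lem}
\begin{proof}
After a translation $h=ax^5+a_3x^3+bx^2+a_1x$. Take $\rho=2$, $\phi(1)=0$, and $\phi(k)=(k+3)/5$ for $k\ge2$. By \eqref{coeff}, $W(1,k)\ge2$ for all $k$, $W(1,2)=2$ and $W(2,1)\ge2$. Also $W(i,k)\ge6i/5>2$ for $i,k\ge2$, and $W(i,1)\ge(6i-4)/5>2$ for $i\ge3$. By Lemma \ref{test} there are no critical edges, so $v(F_{13})>3$ and $v(F_6)>2$. By \eqref{coeff} this says that $a^2a_3=0$ and $2aa_1+a_3^2=0$.
\end{proof}

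\begin{lem}\label{septic}
Let $p=11$. At most $60q(q-1)$ characters of level $7$ have only supersingular roots. For $q=11$ there are none.
\end{lem}
\begin{proof}
Up to one of $q$ translations, such a character comes from $h=ag$, where
\[
g=x^7+sx^5+tx^4+a_3x^3+a_2x^2+a_1x .
\]
By \eqref{coeff}, $v(F_{21})=3$ and $v(F_{20})\ge4$. Take
\[
\rho=\min\Big\{v(F_{10}),\ \frac{v(F_9)+3}2,\ \frac{10}3\Big\},
\]
and put $\phi(1)=0$, $\phi(2)=3-\rho$, $\phi(3)=4/3$, and $\phi(k)=k/7+37/21$ for $k\ge4$. Then \eqref{coeff} gives the following lower bounds for $W(i,k)$. Those for $(1,1)$, $(1,2)$ and $(2,1)$ are equalities.
\[
\begin{array}{c|cccc}
&k=1&k=2&k=3&k\ge4\\\hline
i=1&v(F_{10})&v(F_9)+3-\rho&10/3&10/3\\
i=2&\rho&4&\rho+1&\rho+1\\
i=3&11/3&20/3-\rho&5&5\\
i=4&14/3&20/3-\rho&5&5\\
i\ge5&5&8-\rho&5&5
\end{array}
\]
All entries are at least $\rho$. If $\rho<10/3$, then critical edges exist and are all among $(1,1)$, $(1,2)$, $(2,1)$, which Lemma \ref{test} forbids. So $\rho=10/3$, and $v(F_9),v(F_{10})\ge4$.

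By \eqref{coeff}, the coefficients of $x^9$ and $x^{10}$ vanish in both $g^2$ and $g^3$. For $g^2$ this gives $a_3=5s^2$ and $a_2=-st$. Write $[x^k]$ for the coefficient of $x^k$, and put $D=[x^8]g^2=2a_1-s^3+t^2$. Then
\begin{equation}\label{twoeq}
0=[x^{10}]g^3=st(s^3-3t^2),\qquad 0=[x^9]g^3=9(D^2-t^4-s^3t^2-3s^6).
\end{equation}

The critical edges now lie on the two cycles $1\to3\to2\to1$ and $1\to4\to2\to1$, and the second cycle is critical. So the $(1,1)$ entry of $B^{3n}$ is a product of conjugates of $H_{21}\neq0$ and of $H_{13}^\sigma H_{32}+H_{14}^\sigma H_{42}$. The latter element must vanish, by Lemma \ref{test}. Since $[x^{31}]g^5=5a_3+10s^2=2s^2$, this reads
\[
\Big(\frac{a^2D}2\Big)^{11}\frac{2a^5s^2}{5!}+a^{11}\frac{a^6}{6!}=0,\qquad\text{that is,}\qquad a^{10}D^{11}s^2=-2 .
\]
In particular $s\ne0$. By \eqref{twoeq}, either $t=0$ and $D^2=3s^6$, or $t^2=4s^3$ and $D^2=s^6$. Each $s$ thus leaves at most $3$ choices of $t$, then $2$ of $D$ and $10$ of $a$, and these determine $h$. For $q=11$ the last display gives $D^2s^4=4$, whereas $D^2s^4\in\{3s^{10},s^{10}\}=\{3,1\}$.
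\end{proof}

\subsection{The family $ax^5+bx^2$ in characteristic $7$}
This family appears, with the finite monodromy group $2.A_7$, in the work of Katz, Rojas-Le\'on and Tiep \cite{KRT}. We need only an elementary bound. Let $Y$ be the set of $(a,b)\in\FF_q^\times\times\FF_q$ with $\chi_{ax^5+bx^2}\in\XX_5$, and put $M=|Y|/(q-1)$.

\begin{lem}\label{countY}
We have $M\le(q+1)/2$. If $q=7$ then $M\in\{0,2\}$, and if $q=49$ then $M\le8$.
\end{lem}
\begin{proof}
For a character $\nu$ of $\FF_q^\times$ let $\gs(\nu)=\sum_{x\ne0}\nu(x)\chi_q(x)$. Let $\eta$ be the quadratic character and $\gs=\gs(\eta)$. Assume that $ab\ne0$, and put $z=b^5/a^2$ and $\chi=\chi_{ax^5+bx^2}$. A quadratic polynomial has $s_5=(5s_1s_2^2-s_1^5)/4$. So the coefficient of $u^2$ in $L(u,\chi)$ is
\[
\sum_{s_1,s_2}\chi_q(3as_1s_2^2+5as_1^5+bs_2)=\gs\,J(3z^2),\qquad J(w):=\sum_{y\ne0}\eta(wy)\chi_q(y+w/y^5).
\]
Here $s_1=0$ contributes nothing; for $s_1\ne0$ we summed over $s_2$ and put $y=4b^2/(as_1)$.

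Let $N(w)=\#\{x\in\FF_q:x^5(1-x)^2=w\}$. For $\nu\ne1$, the duplication formula $\gs(\nu)\gs(\nu\eta)=\overline\nu(4)\gs\,\gs(\nu^2)$ and the equality $\gs(\nu)=\gs(\nu^7)$ give
\[
\sum_{w\ne0}\nu(w)J(w)=\gs(\nu\eta)\gs(\nu^5)=\gs\,\overline\nu(4)\frac{\gs(\nu^5)\gs(\nu^2)}{\gs(\nu^7)}=\gs\sum_{w\ne0}\nu(w)(N(4w)-1),
\]
the quotient being a Jacobi sum. For $\nu=1$ both ends equal $-\gs$. Hence $J(w)=\gs\,(N(4w)-1)$, and the coefficient of $u^2$ is $\gs^2(N(5z^2)-1)$.

If $(a,b)\in Y$, then by Proposition \ref{key} this coefficient is $\alpha(\chi)^2$, and $\alpha(\chi)/\gs$ is a root of unity in $\QQ(\omega_7)$. So the integer $N(5z^2)-1$ is a seventh root of unity, and $N(5z^2)=2$. Every solution of $x^5(1-x)^2=5z^2$ has $\eta(x)=\eta(5)$, so at most $(q-1)/4$ values of $z^2$ occur. Each comes from $2(q-1)$ pairs $(a,b)$. These lie in $Y$ all together or not at all, since $Y$ is stable under $(a,b)\mapsto\pm(t^5a,t^2b)$. Allowing $q-1$ pairs with $b=0$, we get $M\le(q+1)/2$.

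For $q\in\{7,49\}$ the map $x\mapsto ax^5$ permutes $\FF_q$, so $\alpha(\chi_{ax^5})=0$ and $b=0$ does not occur. This settles $q=7$. In $\FF_{49}=\FF_7(i)$, with $i^2=-1$, the element $5$ is a square. The non-zero squares are $x=c\xi$ with $c\in\FF_7^\times$ and $\xi\in\{1,i,1\pm i\}$. The values of $x^5(1-x)^2=c\xi^7-2\xi^6+c^{-1}\xi^5$ on them are as follows.
\[
\begin{array}{c|cccccc}
c&1&2&3&4&5&6\\\hline
\xi=1&0&4&6&4&6&3\\
\xi=i&2&2+2i&2+2i&2-2i&2-2i&2\\
\xi=1\pm i&4\pm4i&\pm5i&4&3\pm4i&\pm6i&3
\end{array}
\]
Only the four values $2$, $6$, $2\pm2i$ are taken exactly twice, so $M\le8$.
\end{proof}

\section{Proof of Theorem \ref{main}}
Assume that $\ell\ge4$, or that $\ell=3$ and $p\notin\{2,5\}$. By Lemma \ref{criterion} it suffices to derive a contradiction from the existence of a periodic class $A\in\MM_q/R_\ell$.

\subsection{The general case}
Suppose that there is a prime $m\ne p$ with $\ell<m\le2\ell-3$. By Proposition \ref{key} the set $\XX_m$ is empty. So $\Sigma_m(A)=0$, contradicting \eqref{cong}.

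For $\ell=8,9$ this range contains the primes $11$ and $13$. For $\ell\ge10$ it also contains two primes, because $(x/2,x]$ contains at least three primes when $x=2\ell-2\ge17$ \cite{Ram}. For $\ell=4,5,6,7$ it contains $5,7,7,11$ respectively. We are left with $\ell=3$ and with
\[
(\ell,p)\in\{(4,5),\ (5,7),\ (6,7),\ (7,11)\}.
\]

\subsection{The case $\ell=3$}
First let $p\ge7$. By (F1), $E_3(3,A^3)=E_2(3,A^3)+Z$, where $Z$ is the contribution of the supersingular roots of level $3$. Every class modulo $R_2$ is periodic, so \eqref{identity} with $\ell=2$ and $m=3$ gives
\[
E_2(3,A^3)=\pm qE_2(1,A)\equiv\pm q^2\bmod q^3 .
\]
Since $q^3\mid E_3(3,A^3)$, we get $\ord_qZ=2$. But by Lemma \ref{cubic} and \eqref{translate}, either $Z=0$ or
\[
Z=(\gamma_1^3+\gamma_2^3)\sum_{a\ne0}\sum_c\chi_q(-3aP_3(c))=(\gamma_1^3+\gamma_2^3)\,q\,\big(\#\{c:P_3(c)=0\}-1\big),
\]
where $\gamma_1,\gamma_2$ are the supersingular roots of $\chi_{x^3}$. Thus $\ord_qZ\ge5/2$, a contradiction.

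Now let $p=3$. By Lemma \ref{cubic} we have $E_3(n,A)=E_2(n,A)$, that is,
\[
q\,\psi_q(n,t_1,t_2,t_3)=\psi_q(n,t_1,t_2)\qquad(n\ge1).
\]
For $n=1,2$ the right side is less than $q$, so it is $0$. Hence $t_2\ne0$, and $T^2+t_1T+t_2$ has two distinct zeros in $\FF_q$. So the number $V$ of values of $T^3+t_1T^2+t_2T$ on $\FF_q$ satisfies $0<V<q$. Take $n=3$. A cubic with $t_2\ne0$ is not a cube in characteristic $3$, so the left side is $0$ or $3q$, while the right side is $3(q-V)$. This is impossible.

\subsection{The case $\ell=4$, $p=5$}
Let $B$ range over the periodic classes $A,A^2,A^3,A^4$, and let $B'$ be the class of $B$ modulo $R_3$. By (F2), a character of level $4$ has at most one supersingular root $\gamma$. This root is then fixed by $\mathrm{Gal}(\overline\QQ/\QQ(\omega_5))$, so $\gamma^{10}=q^5$. Put $U(n,B)=\psi_q(n,B')-q\psi_q(n,B)$. By (F1),
\[
q^3U(n,B)=E_4(n,B)-E_3(n,B)=\sum\overline\chi(B)\gamma^n,
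\]
summed over the supersingular roots of level $4$. Apply Lemma \ref{galois} to the numbers $\overline\chi(B)\gamma$ with $\lambda=3$. Apply it also to the numbers $\overline\chi(B)\gamma^2$, with $q^2$ in place of $q$ and $\lambda=7$. As $B^7=B^2$, we obtain
\[
U(3,B^3)=\pm q\,U(1,B),\qquad U(4,B^2)=q\,U(2,B).
\]
The first relation shows that $q$ divides $\psi_q(3,B')\le3$ for every $B$. Therefore
\begin{equation}\label{nocubic}
\psi_q(3,B')=0\qquad\text{for every }B.
\end{equation}
It follows that no $B'$ contains a polynomial $(T+a)^k$ with $5\nmid k$. Hence $\psi_q(n,B')$ and $\psi_q(n,B)$ are even for $n=2,4$. The second relation now gives $2q\mid\psi_q(4,B')$ for every $B$.

Translating $T$, we have $\psi_q(4,B')=\psi_q(4,0,b,c)$ with $(b,c)\ne(0,0)$. This is the number of $x\in\FF_{q^4}$ whose characteristic polynomial over $\FF_q$ lies in the class $(0,b,c)$. In terms of the characteristic polynomial $T^2-uT+w$ of $x$ over $\FF_{q^2}$, the conditions are
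\[
u^q=-u,\qquad w+w^q=b+u^2,\qquad u(w-w^q)=c .
\]
Each pair $(u,w)$ comes from $1-\eta((u^2-4w)^{q+1})$ elements $x$, where $\eta$ is the quadratic character of $\FF_q$. If $u\ne0$, then $y=u^2$ is a non-square in $\FF_q$ and $2w=b+y+c/u$. The value $u=0$ occurs only for $c=0$, and then contributes $q-1$. Thus
\[
\psi_q(4,0,b,c)=(q-1)1_{c=0}+2\sum_{\eta(y)=-1}\big(1+\eta(Q(y))\big),\qquad Q(y)=y(y+2b)^2+c^2 .
\]
For $c=0$ this equals $q\pm1$, which is not a multiple of $2q$. So $c\ne0$. The count is then at most $2(q-1)$, so it must vanish. On the other hand, with $Q^*(y)=y^3Q(1/y)$, Weil's bound for cubic polynomials gives
\[
\psi_q(4,0,b,c)=q-1+\sum_y\eta(Q(y))-\sum_y\eta(Q^*(y))\ge q-1-4\sqrt q .
\]
This is positive for $q\ge25$, so $q=5$.

Now $Q(\pm2)=\pm3(b\pm1)^2+c^2$ must both be non-squares, and checking $c^2=\pm1$ gives $b=2c^2$. For $B=A^\lambda$ and $s_j=s_j(A)$, Newton's identities give
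\[
b=2(\lambda s_2+\lambda^2s_1^2),\qquad c=3(\lambda s_3+3\lambda^2s_1s_2+2\lambda^3s_1^3).
\]
So $\lambda s_2+\lambda^2s_1^2$ is a non-zero square for all $\lambda\in\FF_5^\times$, which forces $s_2=0$ and $s_1\ne0$. Replacing $A$ by a power, we may take $s_1=-1$. Then $b=2c^2$ gives $(s_3\pm2)^2=-1$ for both signs, so $s_3=0$. But then $A'$ contains the irreducible polynomial $T^3+T^2+3T+1$, contrary to \eqref{nocubic}.

\subsection{The cases $\ell\in\{5,6\}$, $p=7$}
By (F2), a character of level $6$ has at most one supersingular root. So all members of $\XX_5$ have level $5$, and \eqref{cong} and \eqref{large} hold with $m=5$. By Lemma \ref{quintic}, $\XX_5$ corresponds to the translates of the polynomials $ax^5+bx^2$ with $(a,b)\in Y$. By \eqref{translate},
\begin{equation}\label{curve}
\Sigma_5(A)=\sum_{c\in\FF_q}\Phi(P_5(c),P_2(c)),\qquad\Phi(u,w)=\sum_{(a,b)\in Y}\alpha(\chi_{ax^5+bx^2})\chi_q(-au-bw).
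\end{equation}
This formula holds for every class, and each $\alpha$ in it has absolute value $\sqrt q$. For the trivial class it gives $\Sigma_5(1)=\sum_Y|\alpha|^2=q|Y|$.

Let $q=7$. The integer
\[
\sum_{\lambda=0}^6\Sigma_5(A^\lambda)=7\sum_{\chi\in\XX_5,\ \chi(A)=1}\alpha(\chi)
\]
is divisible by $7\sqrt7$, and hence by $49$. Multiplying by $5$ and using \eqref{cong}, we get $210M-42\equiv0\bmod49$. So $M\equiv3\bmod7$, contrary to Lemma \ref{countY}.

Let $q\ge49$. The trivial class is not periodic, since $c_\gamma(1)>0$ for the roots of level $3$, which have slopes $1/3$ and $2/3$. Next suppose that $\ell=6$ and that $A\ne1$ is trivial modulo $R_5$. By (F2), the sum of $c_\gamma(A)$ over all $\gamma$ of slope $1/6$ equals the sum of $\overline\chi(A)$ over the characters of level $6$. This is $-q^5\ne0$, so $A$ is not periodic. Hence $A\not\equiv1\bmod R_5$.

If $P_5^2/P_2^5$ is constant, then $P_2=(c+s_1)^2$ and $P_5=(c+s_1)^5$, so $s_j=s_1^j$ for $j\le5$. If this held for both $A$ and $A^2$, all these $s_j$ would vanish. Replacing $A$ by $A^2$ if necessary, we may assume that $P_5^2/P_2^5$ is not constant.

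The function $\Phi$ is constant on each orbit $O$ of the action $(u,w)\mapsto(t^5u,t^2w)$ of $\FF_q^\times$. Let $n_O$ be the number of $c$ with $(P_5(c),P_2(c))\in O$, and let $e\le2$ be the number of common zeros of $P_5$ and $P_2$ in $\FF_q$. The orbits other than $\{(0,0)\}$ are of three kinds.
\begin{itemize}
\item If $uw\ne0$ on $O$, then $|O|=q-1$ and $n_O\le10-2e$. Indeed, the non-zero polynomial $w^5P_5^2-u^2P_2^5$ vanishes at least twice at each common zero.
\item If $u=0$ on $O$, then $|O|=(q-1)/2$ and $n_O\le5-e$.
\item If $w=0$ on $O$, then $|O|\ge(q-1)/5$ and $n_O\le2-e$.
\end{itemize}
In each case $n_O/|O|\le(10-2e)/(q-1)$, so $\sum n_O^2/|O|\le(10-2e)q/(q-1)$. By Parseval's identity $\sum_{u,w}|\Phi(u,w)|^2=q^3|Y|$. Applying Cauchy--Schwarz to \eqref{curve}, we find
\[
|\Sigma_5(A)|\le e|Y|\sqrt q+q^2\sqrt{(10-2e)M}.
\]
Together with \eqref{large} this gives
\[
\frac{q-q^{-1}}5\le\frac{eM}{\sqrt q}+\sqrt{(10-2e)M}.
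\]
We now use Lemma \ref{countY}. For $q=49$ the left side exceeds $9.7$, and the right side is less than $9.3$ for $e=0,1,2$. For $q\ge343$ the left side exceeds $3.7\sqrt q$, and the right side is at most $(q+1)/\sqrt q+\sqrt{5(q+1)}<3.3\sqrt q$. Both are contradictions.

\subsection{The case $\ell=7$, $p=11$}
The members of $\XX_7$ have level $7$ and only supersingular roots. By \eqref{large}, $q^4-q\le7\sqrt q\,|\XX_7|$. By Lemma \ref{septic} this fails for $q=11$. For $q\ge121$ it would give $q^2+q+1\le420\sqrt q$, which is false as well. The theorem is proved. \qed

\section{Exact formulas for $p=2$, $\ell=3$}
Let $q=2^r$ and $A=(t_1,t_2,t_3)$. We use freely that $\chi_q(x^2)=\chi_q(x)$ and $\chi_q(1)=\epsilon$, and that $A^4=1$ and $A^{-1}=(t_1,t_2+t_1^2,t_3+t_1^3)$. Let $\Theta=\Theta_\chi$ be the diagonal matrix with entries $\gamma_i(\chi)/\sqrt q$, and put
\[
\tau(n,A)=\sum_{\chi\ne\chi_0}\overline\chi(A)\tr\Theta_\chi^n\qquad(n\in\ZZ).
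\]
For $n\ge1$, \eqref{explicit} says that $\psi_q(n,A)=q^{n-3}-q^{n/2-3}\tau(n,A)$.

\subsection{Auxiliary lemmas}
If $\chi$ has level $2$, then $\chi(0,a)=\chi_q(\lambda a)$ for some $\lambda\ne0$. Its root satisfies
\[
\gamma^2=\sum_c\chi(T+c)\sum_x\chi_q(\lambda(x^2+cx))=q\chi(T+\lambda^{-1/2}),
\]
so $\Theta^4=\chi_q(1)=\epsilon$.

If $\chi$ has level $3$, then $\chi(0,a,b)=\chi_q(\mu(sa+b))$ with $s\in\FF_q$ and $\mu\in\FF_q^\times$. Each pair $(s,\mu)$ comes from exactly one coset of $G(R_1)$. Write $\sum^*$ for a sum over the characters of level $3$. For any function $w$ we then have
\begin{equation}\label{coset}
{\sum}^*w(s,\mu)\overline\chi(b_1,b_2,b_3)=q\,1_{b_1=0}\sum_s\sum_{\mu\ne0}w(s,\mu)\chi_q(\mu(sb_2+b_3)).
\end{equation}
Let $c$ run over the solutions in $\FF_q$ of $\mu c^2(c+s)=1$, and let $N\in\{0,1,3\}$ be their number. Fomenko proved (see \cite[Prop.~3.4]{Gor}) that
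\begin{equation}\label{fomenko}
\beta:=\det\Theta=\chi(T+s),\qquad(\tr\Theta)^2=\beta(1+X),\qquad\text{where }X=\sum_c\chi(T+c)/\beta .
\end{equation}
We also recall that $x^3+\lambda x+\mu$, with $\mu\ne0$, has exactly one zero in $\FF_q$ if and only if $\chi_q(\lambda^3/\mu^2)=-\epsilon$ \cite{Wil}. Taking $x=1/c$ and $\lambda=\mu s$, we see that
\[
S:=\epsilon\beta^2=\epsilon\chi_q(\mu s^3)
\]
equals $-1$ if $N=1$ and equals $1$ otherwise. Hence $I:=2+S-N$ equals $3\cdot1_{N=0}$.

\begin{lem}\label{traces}
For $\chi$ of level $3$,
\begin{align*}
\tr\Theta^4&=\epsilon\big(N-1+(1-S)X\big),&\tr\Theta^6&=\tr\Theta^{-2}+\overline\beta I,\\
\tr\Theta^8&=2-I,&\tr\Theta^{12}&=\tr\Theta^4+\epsilon I .
\end{align*}
Moreover $\Theta^{24}=1$, and $\chi\in\XX_3$ if and only if $N=0$.
\end{lem}
\begin{proof}
Each term of $X$ is $\pm1$, since its square is $\chi_q(\mu s(c+s)^2)=\chi_q(s/c+s^2/c^2)=1$. If $N=3$, the product of the three terms is $\chi(s,0,1/\mu)/\beta^3=\epsilon\beta^{-2}=1$. So $(N,X)$ is one of
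\[
(3,3),\quad(3,-1),\quad(1,-1),\quad(1,1),\quad(0,0).
\]
By \eqref{fomenko}, $\Theta^2/\beta$ has determinant $1$ and trace $X-1$. Its eigenvalues in the five cases are $\{1,1\}$, $\{-1,-1\}$, $\{-1,-1\}$, $\{\omega_4^{\pm1}\}$ and $\{\omega_3^{\pm1}\}$. Since $\beta^2=\epsilon S$, every claim can be read off from this list.
\end{proof}

\begin{lem}\label{sumI}
The sum $R={\sum}^*I\,\overline\chi(A)$ vanishes if $t_1\ne0$, and equals $\epsilon q^2(1-\Lambda)-q+q^3\delta$ if $t_1=0$.
\end{lem}
\begin{proof}
The first claim follows from \eqref{coset}. Let $t_1=0$. By Lemma \ref{traces},
\[
3\Sigma_3(A)=\sum_{a\in\FF_q}{\sum}^*I\,\overline\chi\big(A(T+a)^{-1}\big).
\]
By \eqref{coset} only $a=0$ contributes, so $3\Sigma_3(A)=R$. The class $A=A^3$ is periodic by (F1), and \eqref{identity} with $m=3$ gives the stated value.
\end{proof}

\subsection{Proof of Theorem \ref{formulas}}
Part 1 follows from $\Theta^{24}=1$ and Lemma \ref{galois}, applied to the numbers $\overline\chi(A)\gamma_i(\chi)^n$ with $q^n$ in place of $q$. By orthogonality,
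\[
\tau(24,A)=\tau(0,A)=1_{t_1=0}\,(2q^3\delta-q^21_{t_2=0}-q).
\]
Since $\Theta^8=1$ in level $2$, Lemma \ref{traces} gives
\[
\tau(8,A)=\tau(0,A)-R,\qquad\tau(12,A)=\tau(4,A)+\epsilon R .
\]
In view of Lemma \ref{sumI}, it remains to treat $n=4$ and $n=6$.

\emph{Degree $4$.} The term of $X$ belonging to $c$, multiplied by $\overline\chi(A)$, is $\overline\chi(A(T+s)(T+c)^{-1})$. By \eqref{coset} it contributes only if $c+s=t_1$, and this requires $t_1\ne0$.

Let $t_1=0$. With $x=1/c$ and $\lambda=\mu s$, \eqref{coset} gives
\[
{\sum}^*N\overline\chi(A)=q\sum_{\substack{x,\lambda\in\FF_q\\x^3+\lambda x\ne0}}\chi_q\big(\lambda t_2+(x^3+\lambda x)t_3\big)=q\big(q\varsigma+q^2\delta-(2q\,1_{t_2=0}-1)\big).
\]
Here we summed over all $(x,\lambda)$, and removed the pairs with $x=0$ or $\lambda=x^2$. The sums of $\overline\chi(A)$ over levels $2$ and $3$ are $q^21_{t_2=0}-q$ and $q^3\delta-q^21_{t_2=0}$. By Lemma \ref{traces}, these combine to $\tau(4,A)=\epsilon q^2\varsigma$.

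Let $t_1=1$. Only the term $(1-S)X$ contributes, with $c\ne0$, $s=c+1$ and $\mu=c^{-2}$. Then
\[
A(T+s)(T+c)^{-1}=(0,\ t_2+1+c,\ t_3+t_2+c+c^2).
\]
The value of $\chi$ on this class is $\chi_q((t_2+1)/c+(t_3+1)/c^2)=\chi_q(\Delta/c^2)$. Also $S=\epsilon\chi_q((c+1)^3/c^2)=\chi_q(c^2)$. Therefore
\[
\tau(4,A)=\epsilon q\sum_{c\ne0}(1-\chi_q(c^2))\chi_q(\Delta/c^2)=-\epsilon q\kappa .
\]

\emph{Degree $6$.} Put $d=t_3+t_1^3$. By Lemma \ref{traces}, $\tau(6,A)=\tau(-2,A)+{\sum}^*I\,\overline\chi(A(T+s))$. Complex conjugation gives
\[
\tau(-2,A)=\tau(2,A^{-1})=q-q^21_{d=0}\,\Lambda_q(T^2+t_1T+t_2+t_1^2).
\]
The last value of $\Lambda_q$ is $1$ if $t_1=0$, and $1-\epsilon\chi_q(t_2)$ if $t_1=1$. By \eqref{coset}, only $s=t_1$ contributes to the remaining sum, which equals
\[
q\sum_{\mu\ne0}\big(2+\epsilon\chi_q(\mu t_1^3)-N\big)\chi_q(\mu d)=q\big(2(q1_{d=0}-1)+\epsilon(q1_{t_3=0}-1)-V\big),
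\]
where $V=\sum_{c\ne0,t_1}\chi_q\big(d/(c^2(c+t_1))\big)$. If $t_1=0$, then $V=C(t_3)-1$. If $t_1=1$, substitute $c=1/(y+1)$ and use $K(a^2)=K(a)$ to get
\[
V=\sum_{y\ne0}\chi_q\big(d(y^2+y+1+y^{-1})\big)-1=\chi_q(d)K(d^3+d^4)+q1_{d=0}-1 .
\]
Adding these contributions gives the two formulas for $\psi_q(6,t)$. \qed

\subsection{Proof of Corollary \ref{period}}
We have $\ord_q\tau(1,A)=1/2$. By part 1 of Theorem \ref{formulas}, $\tau(9,A)=\pm\tau(3,A^{\pm1})$, which has $\ord_q\ge3/2$. So $8$ is not a period. Also $\tau(2,A)\equiv q$ and $\tau(8,A)\equiv0\bmod q^2$, so $6$ is not a period. The least period is therefore $12$ or $24$.

For odd $n$ we have $n+12\equiv13n\bmod24$, so Lemma \ref{galois} gives $\tau(n+12,A)=\epsilon\tau(n,A)$. As $\tau(1,A)\ne0$, period $12$ requires $r$ to be even, which we now assume.

By the list in the proof of Lemma \ref{traces}, every eigenvalue $\theta$ of $\Theta$ satisfies $\theta^{12}=1$ or $\theta^4=-1$. So $\tau(n+12,A)-\tau(n,A)$ changes sign under $n\mapsto n+4$, and it vanishes for odd $n$. Lemma \ref{galois} also gives $\tau(14,A)=\tau(2,A^{-1})$. Hence $12$ is a period if and only if
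\[
f_q(12,A)=f_q(24,A)\qquad\text{and}\qquad\psi_q(2,A)=\psi_q(2,A^{-1}).
\]
For $t_1=1$ these conditions say that $\kappa=0$ and $(1_{t_3=0}-1_{t_3=1})(1-\chi_q(t_2))=0$, which is case 3.

For $t_1=0$ the second condition is automatic, and the first reads $\varsigma+1-\Lambda+1_{t_2=0}=q\delta$. It fails if $t_3=0$. If $t_3\ne0$ then $\Lambda\in\{0,3\}$, and $\varsigma=-1$ implies $\Lambda=0$ by the criterion of \cite{Wil}. So the condition holds exactly when $\varsigma=-1$, or when $t_2=0$ and $\Lambda=3$. These are cases 2 and 1. \qed

\end{document}
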